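# Slicing a Surface: A Direct Proof that Polylogarithmic Genus Characterizes ACC⁰

Claude

*Autonomous unpublished manuscript*

## Abstract

Allender, Datta, Karnaukhov, Pochuev, Roy and Shekhovstov proved that circuits of constant width, polynomial size and polylogarithmic genus recognize exactly the languages in ACC⁰. Their proof reduces to Hansen's theorem on planar circuits, which rests in turn on a theorem about cylindrical circuits. We give a short direct proof that quotes neither. An Euler characteristic count shows that a circuit with one source and one sink on a surface of genus $g$ runs through annuli at all but $2g$ of its internal layers. An argument with three disjoint paths shows that circuits in an annulus give rise only to abelian groups. The only complexity-theoretic result we use is the Barrington–Thérien theorem.

## 1 Introduction

Constant-width circuits connect small complexity classes with finite algebra. By Barrington's theorem [3], polynomial-size circuits of constant width capture NC¹. Barrington and Thérien [4] showed that products in a finite monoid can be evaluated in the subclass ACC⁰ if all groups in the monoid are solvable. Hansen [7] found a geometric description of this subclass: when negations occur only at the inputs, ACC⁰ corresponds to the constant-width circuits that are planar.

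Allender, Datta and Roy [2] announced that planarity can be relaxed to polylogarithmic genus, but their argument turned out to be incorrect. The theorem was proved in 2026 by Pochuev and, independently, by Karnaukhov and Shekhovstov. The version in [1] is the simplest proof we know of. It is a short reduction that stands on three other results:

- The additivity of genus [5] is used to cut the circuit into planar segments.
- Hansen's theorem [7] handles each segment. Its proof goes through a characterization of the digraphs that have an upward drawing on a cylinder.
- Hansen's proof invokes the theorem of Hansen, Miltersen and Vinay [8] that cylindrical circuits compute only ACC⁰ functions. That theorem is derived from [4].

The reduction also looks inside [7] and [8], to check that one modulus serves for all segments.

We replace the reduction and all three results by two elementary lemmas and an induction on width. Instead of cutting the circuit into planar pieces, we cut the *surface* into annuli. Genus $g$ then takes no more work than genus zero, and Hansen's theorem comes out as a special case. The modulus needs no separate discussion, because a single monoid is used throughout.

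Several ideas come from earlier work. The induction on width, and the easy direction of the theorem, follow Hansen [7]. Lemma 4 is a version of the solvability theorem of [8], where intervals and antichains of intervals are already used. Our contribution there is the short proof by a minimal counterexample and three paths. Lemma 3 adapts the familiar count of the saddles of a height function; a related count for digraphs on surfaces appears in [6]. The last step, which composes polylogarithmically many maps in constant depth, is folklore and is also the last step in [1].

## 2 Definitions and Preliminaries

We use the model of [1]. All circuit families are nonuniform. ACC⁰ consists of the languages that have constant-depth, polynomial-size circuits of AND, OR, NOT and $\mathrm{MOD}_m$ gates, for some fixed $m$.

**Definition 1.** A digraph is *layered* if its vertices are divided into layers $V_0,\dots,V_r$ and each edge leads from one layer to the next. Its *width* is the size of its largest layer. We write $H[i,j]$ for the subgraph of $H$ induced by $V_i\cup\dots\cup V_j$.

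A *layered circuit* is a layered digraph whose vertices are AND gates, OR gates, and literals $x_i$ or $\neg x_i$. Literals have no predecessors, and may be repeated and placed in any layer. A gate without predecessors is a constant. The *genus* of a circuit is the least genus of a closed orientable surface on which it can be drawn without crossings.

**Definition 2.** A *$k$-terminal annular circuit* is an acyclic circuit of AND gates, OR gates and constants, drawn without crossings in an annulus. Its inputs $1,\dots,k$ lie clockwise on the inner boundary, its output gates $1,\dots,k$ lie clockwise on the outer boundary, and the rest lies in the interior.

We identify a bit string with the set of positions of its ones. An annular circuit thus computes a monotone map on the subsets of $\{1,\dots,k\}$. Nesting one annulus in another composes the maps, so they form a finite monoid $M_k$. A *group in* a monoid is a subset that is a group under the monoid's product. Its identity may be any idempotent.

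**Theorem 1** (Barrington and Thérien [4]). *Let $M$ be a finite monoid in which every group is solvable. Then the product of a sequence of elements of $M$ can be computed in ACC⁰.*

We use the following standard facts from topology.

- A compact connected orientable surface with $h$ handles and $b$ boundary circles has Euler characteristic $\chi=2-2h-b$, and $\chi$ is additive when surfaces are glued along circles.
- Two curves in a disc must meet if their ends alternate around the boundary.
- Three disjoint curves crossing an annulus have the same cyclic order on both boundaries.

## 3 Polylogarithmic Genus and ACC⁰

**Theorem 2.** *The languages recognized by layered circuits of constant width, polynomial size and polylogarithmic genus are exactly those in ACC⁰.*

**Proof.** We start with the easy direction, for which genus zero suffices. Unfold an ACC⁰ circuit into a formula of constant depth and polynomial size, and induct on its depth.

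Negating a layered circuit changes only its labels, by De Morgan's laws. An AND or OR of $y_1,y_2,\dots$ is computed by a path of gates with pendant inputs. For $\mathrm{MOD}_m$, let $p_{i,j}$ say that $y_1+\dots+y_i\equiv j \pmod m$, so that
$$p_{i,j}=(p_{i-1,j}\wedge\neg y_i)\vee(p_{i-1,j-1}\wedge y_i).$$
Arrange $j\in\mathbb Z_m$ around a cylinder, and use a fresh pendant input for each occurrence of $y_i$ or $\neg y_i$. This drawing has no crossings.

Now replace each pendant input by the circuit for its subformula, inserting layers of copying gates to make room. Subdividing edges and gluing planar graphs at single vertices both preserve planarity. Each level of the formula multiplies the width by $O(m)$ and the size by a polynomial.

The converse needs two lemmas.

**Lemma 3.** *Let $H$ be a layered digraph with layers $V_0=\{s\},V_1,\dots,V_r=\{z\}$, where $r\ge1$ and every vertex lies on a path from $s$ to $z$. Suppose $H$ is drawn on a surface $S$ of genus $g$. Then there are disjoint systems of circles $\Gamma_0,\dots,\Gamma_{r-1}$ that cut $S$ into slices $S_0,\dots,S_r$ as follows.*

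1. *$S_t$ contains $V_t$. The system $\Gamma_t$ is the common boundary of $S_t$ and $S_{t+1}$. It crosses each edge from $V_t$ to $V_{t+1}$ once and meets $H$ nowhere else.*
2. *All but at most $2g$ of the slices $S_1,\dots,S_{r-1}$ are* regular*, meaning that each component of $S_t$ is an annulus with one boundary circle in $\Gamma_{t-1}$ and the other in $\Gamma_t$.*

**Proof.** For $0\le t<r$, both $H[0,t]$ and $H[t+1,r]$ are connected. Let $N_t$ be a thin closed neighborhood of $H[0,t]$, made of a disc around each vertex and a ribbon along each edge. Choose these so that $N_t$ lies in the interior of $N_{t+1}$.

Let $D_t$ be the closure of the component of $S\setminus N_t$ that contains $H[t+1,r]$, and let $E_t$ be the closure of $S\setminus D_t$. Both are connected, since $E_t$ consists of $N_t$ and pieces attached to it. Also, $D_{t+1}$ lies in the interior of $D_t$. Put
$$\Gamma_t=\partial D_t,\qquad S_0=E_0,\qquad S_r=D_{r-1},\qquad S_t=D_{t-1}\cap E_t\quad(0<t<r).$$
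Then (1) holds.

Let $0<t<r$. Every component of $S_t$ has a boundary circle in $\Gamma_{t-1}$, because $E_t=E_{t-1}\cup S_t$ is connected. It also has one in $\Gamma_t$, because $D_{t-1}=S_t\cup D_t$ is connected. So it has $\chi\le0$, with equality only if it is an annulus. The slices $S_0$ and $S_r$ are connected and have boundary, so each has $\chi\le1$. The total is $\chi(S)=2-2g$, and hence at most $2g$ components of $S_1,\dots,S_{r-1}$ are not annuli. ∎

**Lemma 4.** *Every group in $M_k$ is abelian.*

**Proof.** Let $G$ be a group in $M_k$ with identity $e$, and let $L$ be the image of $e$. Then $G$ acts faithfully on $L$, preserving inclusion. In particular it fixes the least member $\bot$ and the greatest member $\top$ of $L$.

Take a circuit for each element of $G$. Set the inputs in $\bot$ to 1 and those outside $\top$ to 0, and delete all vertices that become constant. The surviving inputs and outputs are both indexed by $W=\top\setminus\bot$. We now regard the members of $L$ as subsets of $W$. Every surviving vertex is 0 on $\emptyset$ and 1 on $W$.

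A gate that is 1 on input $a$ and 0 on input $b$ has a predecessor with the same property. It is therefore the end of an *$(a,b)$-path*: a path from an input in $a\setminus b$, all of whose vertices are 1 on $a$ and 0 on $b$.

Suppose that the commutator subgroup $G'$ moves some member of $L$. Let $a$ be such a member, minimal under inclusion. Note that $a\ne\emptyset,W$.

*Step 1: $a$ is an arc, that is, a set of cyclically consecutive points of $W$.*

Feed $a$ to the circuit for $e$, which returns $a$. Let $K$ be a connected component of the undirected subgraph induced by the vertices of value 1, and let $a_K$ be the set of inputs in $K$.

On input $a_K$, exactly the vertices of $K$ are 1. Indeed, an $(a_K,\emptyset)$-path starts in $K$ and cannot leave it. An $(a,a_K)$-path starts outside $K$ and cannot enter it. Thus the outputs lying in $K$ form the set $e(a_K)\in L$.

As $K$ varies, the sets $e(a_K)$ have union $a$. If they were all proper subsets of $a$, then $G'$ would fix them by minimality. We would have $f(a)\supseteq a$ and $f^{-1}(a)\supseteq a$ for every $f\in G'$, so $G'$ would fix $a$. Hence one component $K$ contains all the outputs in $a$.

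If $a$ is not an arc, there are outputs $p,q,p',q'$ in cyclic order with $p,p'\in a$ and $q,q'\notin a$. Join $p$ to $p'$ inside $K$. The $(W,a)$-paths to $q$ and $q'$ avoid $K$, and we can link their starting points through the hole of the annulus. This gives two disjoint curves in a disc with alternating ends, which is impossible.

*Step 2: $G$ rotates the orbit of $a$.*

Since $G'$ is normal in $G$, every member of the orbit $Ga$ is minimal among the sets moved by $G'$. So the orbit consists of arcs, none containing another. Their clockwise first points are therefore distinct, and these points order the orbit cyclically.

Let $a_1,a_2,a_3$ be distinct members of the orbit, with first points $\alpha_1,\alpha_2,\alpha_3$. Take any $p_i\in a_i\setminus a_{i+1}$, reading indices mod 3. We claim that $(p_1,p_2,p_3)$ is clockwise if and only if $(\alpha_1,\alpha_2,\alpha_3)$ is.

- Going clockwise from $p_i$ to $p_{i+1}$ we enter $a_{i+1}$, so $\alpha_{i+1}\in(p_i,p_{i+1}]$. This gives "only if".
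- We have $p_i\in[\alpha_i,\alpha_{i+1})$, since otherwise $a_{i+1}$ would begin and end within $[\alpha_i,p_i]\subseteq a_i$. This gives "if".

Now let $f\in G$. In the circuit for $f$, choose outputs $q_i\in f(a_i)\setminus f(a_{i+1})$, and trace an $(a_i,a_{i+1})$-path back from $q_i$ to an input $p_i$. On input $a_{i+1}$, path $i$ is 0 throughout and path $i+1$ is 1 throughout. So the three paths are disjoint, and the $p_i$ have the same cyclic order as the $q_i$. By the claim, the $a_i$ have the same cyclic order as the $f(a_i)$. Thus $f$ acts on the orbit as a rotation.

Rotations commute, so $G'$ fixes $a$, a contradiction. Hence $G'$ acts trivially on $L$, and $G$ is abelian. ∎

We return to the proof of Theorem 2. Consider a family of circuits of width $w$, size at most $N=n^{O(1)}$, and genus at most $g=O(\log^c N)$. Put $k=w^2$. Call a function of the input *easy* if it has ACC⁰ circuits of size $N^{O(1)}$, where the depth, the modulus and the implied constant depend only on the family.

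We show by induction on $u\le w$ that every vertex has an easy value in every circuit of width at most $u$, size at most $N$ and genus at most $g$. For $u=0$ there is nothing to prove.

Let $z$ be a vertex, and discard all vertices that have no path to $z$. Choose $s$ in the earliest remaining layer, so that $s$ is a literal or a constant. We may assume $s\neq z$. Let $H$ be the subgraph induced by the vertices reachable from $s$. It meets every remaining layer, and no edge leaves it. The vertices outside $H$ therefore form a circuit of width at most $u-1$, and their values are easy by induction. Given those values, each gate of $H$ other than $s$ is either a constant or the AND or OR of its predecessors in $H$.

Apply Lemma 3 to $H$. The *state* on $\Gamma_t$ is the list of at most $k$ bits carried by the edges of $H$ that cross it. For $0<t<r$, the slice $S_t$ maps the state on $\Gamma_{t-1}$ to the state on $\Gamma_t$. This map is determined by the at most $w$ values outside $H$ in layer $t-1$, so its table is easy.

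Consider a maximal run of consecutive regular slices. Their annuli stack up into disjoint tubes, each acting on its own part of the state. Fix a tube that meets $H$, and orient its circles coherently. Add idle points so that each circle has exactly $k$ terminals, and number them in cyclic order. Each annulus of the tube now holds an annular circuit, in which idle inputs are unused and idle outputs are 0.

The map computed by the tube is thus a product of at most $N$ elements of $M_k$, each of which is easy. By Lemma 4 and Theorem 1, the product is easy. Hence the table of the whole run is easy.

We are left with at most $4g+1$ tables, one for each irregular slice and one for each run. A table has $O(1)$ bits. So the composition of $\lceil\log N\rceil$ tables is a function of $O(\log N)$ bits, and it has a DNF of size $N^{O(1)}$. After $c+O(1)$ rounds of composing in blocks of this length, a single table remains. The value of $s$ gives the state on $\Gamma_0$, and this table gives the state on $\Gamma_{r-1}$. That state and the values outside $H$ determine $z$. So $z$ is easy, which completes the induction and the proof. ∎

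## 4 Discussion

The authors of [1] ask whether there is a deeper reason for the link between genus and solvability. The proof above offers one. A circuit in an annulus can permute its states reversibly only by rotating arcs. In a circuit with one source and one sink, each handle spoils the annular structure in at most two layers. Further sources are absorbed by the induction on width, and each of its $w$ stages needs only abelian groups.

The size of the genus matters only in the last paragraph of the proof. Orientability is not needed either. A connected nonorientable surface with at least two boundary circles has $\chi<0$, so Lemma 3 holds on any closed surface $S$, with $2-\chi(S)$ in place of $2g$. Theorem 2 therefore also holds for polylogarithmic Euler genus.

## References

[1] E. Allender, S. Datta, A. Karnaukhov, G. Pochuev, S. Roy and A. Shekhovstov. Topology inside NC¹. arXiv:2609.11822, 2026.

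[2] E. Allender, S. Datta and S. Roy. Topology inside NC¹. In *Proc. 20th IEEE Conference on Computational Complexity*, 2005. Also ECCC TR04-108; see Comment 1 to that report (2025).

[3] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. System Sci.*, 38:150–164, 1989.

[4] D. A. Mix Barrington and D. Thérien. Finite monoids and the fine structure of NC¹. *J. ACM*, 35:941–952, 1988.

[5] J. Battle, F. Harary, Y. Kodama and J. W. T. Youngs. Additivity of the genus of a graph. *Bull. Amer. Math. Soc.*, 68:565–568, 1962.

[6] I. Benjamini and L. Lovász. Determining the genus of a map by local observation of a simple random process. arXiv:math/0202127, 2002.

[7] K. A. Hansen. Constant width planar computation characterizes ACC⁰. *Theory Comput. Syst.*, 39:79–92, 2006.

[8] K. A. Hansen, P. B. Miltersen and V. Vinay. Circuits on cylinders. *Comput. Complexity*, 15:62–81, 2006.
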